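# An exact criterion for two-step nucleation of anisotropic particles

Claude

*Autonomous unpublished manuscript*

## Abstract

Anisotropic particles often crystallize by way of a disordered intermediate. Existing predictions of when they do so rest largely on bulk free energies, capillarity approximations or numerical work. Here we derive a necessary and sufficient condition for a class of lattice models, in the limit of many interacting neighbors, retaining interfaces and thermally activated dynamics. Let $J$ be the isotropic attraction and $a$ the largest eigenvalue of the anisotropic one. An amorphous critical nucleus occurs at some supersaturation if and only if $T<T_*$, where $T_*=J/4$ for $a\le J/2$, $T_*=a(1-a/J)$ for $J/2<a<J$, and $T_*=0$ otherwise. This criterion holds in up to five dimensions, and is independent of system size, the spatial profile of the interaction and particle mobilities. We also prove that two-step nucleation occurs just beyond freezing throughout the metastable liquid-vapor region, and give conditions under which the nucleus is partially ordered.

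## I. Introduction

In classical nucleation theory a crystal grows from a small copy of itself. Many proteins, colloids and model systems instead begin by forming a dense, disordered aggregate [1,2]. This behavior is usually rationalized by Ostwald's step rule [3], or by the Stranski–Totomanow (ST) conjecture [4] that the phase with the lowest nucleation barrier appears first. Neither says which interactions produce it, and slow dynamics can defeat the latter [5].

Whitelam [6] addressed the question for lattice particles with an isotropic attraction $J$ and an aligning attraction $Q$. In bulk mean field theory a half-filled fluid is unstable to density changes below $T_\rho=J/4$, and to ordering below $T_\tau=Q/4$. Density precedes structure if $T_\tau<T<T_\rho$, while below both temperatures the outcome depends on mobilities. That analysis treats noise-free relaxation of a uniform state at one chemical potential, and so contains neither interfaces nor nucleation. Hedges and Whitelam [7] simulated a related model, and found the critical nucleus to be liquid-like just beyond the freezing line and crystalline at stronger anisotropy. They reproduced this trend qualitatively using the bulk free energy.

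Other work includes interfaces. Simulations [2,8,9] and numerical density functional calculations [10–12] find nuclei at chosen state points. Composite-cluster theories [13,14] give formulas, but assume sharp interfaces with given tensions. Expansions about a spinodal [15,16] yield a nucleus aligned with the soft mode, but are limited to small amplitudes. Rigorous results exist for competing pathways of the Blume–Capel model as $T\to0$ [17], and for the related question of which fields are present in the ground state of coupled nonlinear Schrödinger equations [18]. We know of no necessary and sufficient condition on the pair interaction at finite temperature.

Here we derive such a condition for a spatially resolved, stochastic generalization of the models of Refs. [6,7]. An amorphous critical nucleus is possible precisely when

$$
T<T_*\equiv\begin{cases}J/4,& a\le J/2,\\ a(1-a/J),& J/2<a<J,\\ 0,& a\ge J,\end{cases}\tag{1}
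$$

where $a$ is the largest eigenvalue of the anisotropic interaction ($a=Q/2$ in Ref. [6]). Section II defines the model. Section III shows that its dynamics selects the lowest barrier. Section IV proves Eq. (1), together with a general form of the trend seen in Ref. [7]. Section V treats nuclei that have only part of the order of the solid.

## II. Model

Each vertex $x$ of a periodic $d$-dimensional hypercubic lattice of side $L$ is a cell of $N$ sites. Site $i$ has occupancy $n_i\in\{0,1\}$ and, if occupied, an orientation $S_i$. A compact symmetry group acts transitively on orientations, and $dS$ is the uniform probability measure. The energy is $\mathcal H=\frac12\sum_{i,j}U_{ij}-\mu\sum_in_i$, where sites in cells $x$ and $x'$ interact through

$$
U_{ij}=-\frac{k_{x-x'}}{N}\,n_in_j\Big[J+\sum_{\alpha=1}^p a_\alpha Y_\alpha(S_i)Y_\alpha(S_j)\Big].\tag{2}
$$

The bracket is invariant under the group. The harmonics $Y_\alpha$ are bounded, real and orthonormal, with zero mean. We take $J>0$ and $a_\alpha>0$, and write $a=\max_\alpha a_\alpha$. The kernel $k\ge0$ is even, has finite range, is positive for nearest neighbors and sums to one. We set $k_{\rm B}=1$.

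The model of Ref. [6] has $N=1$, nearest-neighbor $k$, $Y=\sqrt2(\cos\theta,\sin\theta)$ and $a=Q/2$. Heisenberg, nematic and Potts interactions, and that of Ref. [7], also have the form (2). We study large $N$, a version of the long-range limit of Ref. [19].

The state $y=(\rho,\tau)$ consists of the cell averages $\rho_x$ of $n_i$ and $\tau_x$ of $n_iY(S_i)$. By Cramér's theorem [20], its Gibbs weight obeys the large deviation principle $\pi(y)\asymp e^{-NF(y)/T}$, with

$$
F(y)=F_0(\rho)+T\sum_x\rho_x\,s(\tau_x/\rho_x)-\frac12\sum_\alpha a_\alpha\langle\tau_\alpha,k\tau_\alpha\rangle,\tag{3}
$$

$$
F_0(\rho)=\sum_x\big[f(\rho_x)-f(\rho_v)\big]+\frac J2\langle\rho,(1-k)\rho\rangle .\tag{4}
$$

Here

$$
f(r)=T[r\ln r+(1-r)\ln(1-r)]-\tfrac12Jr^2-\mu r,\qquad s(m)=\sup_\xi\Big[\xi\cdot m-\ln\!\int e^{\xi\cdot Y}dS\Big],
$$

and $\rho_v$ is the smallest root of $f'$. Inner products and the norm $\|\cdot\|$ include a sum over cells. Interfaces are penalized through $\langle\rho,(1-k)\rho\rangle=\frac12\sum_{x,x'}k_{x-x'}(\rho_x-\rho_{x'})^2$.

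We use the following standard properties, with $c$ and $C$ denoting positive constants that may change from line to line. First,

$$
s(m)=\tfrac12|m|^2+O(|m|^3),\qquad s(m)\ge c|m|^2 .\tag{5}
$$

Second, the entropic part of $F$ is a Legendre transform. It is convex, lower semicontinuous and smooth inside its domain, and has inward slope $-\infty$ at the boundary. The energy is quadratic, so for $0\le t\le1$

$$
F((1-t)y+tz)\le(1-t)F(y)+tF(z)+Ct(1-t)\|y-z\|^2 .\tag{6}
$$

The parent phase is the uniform fluid $(\rho_v,0)$, at which $F=0$. We assume that it is metastable: $f''(\rho_v)>0$, $a\rho_v<T$, and $F<0$ somewhere.

For $T<J/4$ the vapor spinodal density $\rho_s<1/2$ solves $J\rho_s(1-\rho_s)=T$, and $\rho_v$ reaches it at a chemical potential $\mu_s$. We write $\rho_u$ for the second root of $f'$, when there is one. This requires $T<J/4$, and then $\rho_u>\rho_s$ and $f''(\rho_u)\le0$. For $-J/2<\mu<\mu_s$ there is also a liquid root $\rho_l>1/2$, with $f(\rho_l)<f(\rho_v)$. Since $a\rho_s<T$ is equivalent to $\rho_s<1-a/J$,

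$$
T<T_*\iff T<J/4\ \text{ and }\ a\rho_s<T.\tag{7}
$$

## III. Model nucleation behavior

This section reduces the dynamics to a question about $F$. The physical consequences begin in Section IV.

Our definitions follow the theory of metastability [21]. The *barrier* $B$ is the infimum of $\sup F$ over continuous paths from the parent to $\{F<0\}$. The *valley* $V$ is the set of states reached from the parent by paths with $\sup F<B$. Thus $0\le F<B$ on $V$, and no downhill path starting in $V$ can lower $F$ by as much as $B$.

An *optimal path* is a compact connected subset of $\{F\le B\}$ that contains the parent and meets the closure of $\{F<0\}$. Such sets exist, as Hausdorff limits of nearly optimal paths. A *critical nucleus* is an exit from the valley: a point of the closure $\bar V$ that is a limit of states outside $\bar V$ having $F\le B$. We assume nothing about its shape.

**Lemma 1.** *(i) A nucleus is an interior stationary point with $F=B$. (ii) Its Hessian is not negative definite on any plane, nor negative along any direction reversed by a symmetry that fixes the nucleus. (iii) $F\ge0$ near $\bar V$, and every optimal path contains a nucleus.*

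Part (ii) is a form of the Murrell–Laidler rule [22] that allows zero modes.

*Proof.* Let $y\in\bar V$, and let $Z$ be a set lying wholly inside or wholly outside $V$. Suppose that every $y'$ near $y$ with $F(y')\le B$ is joined to $Z$ by a segment on which $F<B$, except perhaps at $y'$. Some such $y'$ belongs to $V$, so $Z\subset V$. Every such $y'$ then belongs to $\bar V$, and $y$ is not a nucleus.

If $F(y)<B$, or if $F$ has negative slope in some direction at $y$, there is a $z$ with $F(z)+C\|z-y\|^2<B$. By Eq. (6) we may take $Z=\{z\}$, which proves (i).

For (ii), let $E$ be the plane or line in question. For small $r$, $F$ is strictly concave along $E$ within $2r$ of $y$. From $y'$, move a distance $r$ along a direction in $E$ whose initial slope is nonpositive. Then $F$ decreases strictly, and we arrive in a thin neighborhood $Z\subset\{F<B\}$ of the sphere of radius $r$ in $y+E$. For a plane, $Z$ is connected. For a line, its two pieces are exchanged by a symmetry, which preserves $V$. In both cases $y$ is not a nucleus.

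For (iii), suppose that $y\in\bar V$ is a limit of states with $F<0$. Then $F(y)\le0$, and the choice $Z=\{y\}$ puts those states in $V$, a contradiction. An optimal path must therefore leave $\bar V$. Being connected, it contains a nucleus. ∎

We allow any continuous-time Markov dynamics that obeys detailed balance, changes a bounded number of sites per move, has total jump rate at most $e^{o(N)}$, and removes each particle at a rate at least $e^{-o(N)}$. This includes grand canonical Metropolis dynamics with rotations and hops at any fixed relative rates.

Fix a small ball around the parent on which $F\ge0$ and $\sup F<B$, and normalize $\pi$ to give it unit weight. A *transition path* is a piece of the equilibrium trajectory running from a last exit from the ball to the next entry into $\{F<0\}$. The frequency $\nu$ of such paths is the nucleation rate. We prefix each with the straight segment from the parent to its starting state.

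**Theorem 1.** *As $N\to\infty$ at fixed $L$, $\nu=e^{-NB/T+o(N)}$. For each $\delta>0$, all but an exponentially small fraction of transition paths lie within Hausdorff distance $\delta$ of an optimal path.*

*Proof.* Let $h(\sigma)$ be the probability of reaching $\{F<0\}$ before the ball from configuration $\sigma$. For a reversible process with jump rates $w$, the frequency of transition paths is [21,23]

$$
\nu=\tfrac12\int\pi(d\sigma)\,w(\sigma,d\sigma')\,[h(\sigma')-h(\sigma)]^2 .
$$

Hence $\nu\ge e^{-o(N)}\pi(|D_ih|^2)$, where $D_ih$ is the change in $h$ on emptying site $i$.

We bound this quantity by a variant of the canonical path method [24]. Choose a path from the parent to $\{F<0\}$ with $F\le B+\varepsilon$. By Eq. (6), a slight contraction toward the parent lets us take it inside the domain of $F$. Place finitely many closely spaced nodes on it. To each node assign the product measure whose site distributions are exponentially tilted to have that mean state. Interpolate between nodes by switching site distributions one at a time.

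This gives $O(N)$ product measures $P$. Up to normalization, $\ln(dP/d\pi)$ is $\mathcal H/T$ plus a sum of independent bounded terms, and at a node its typical value is $NF/T+o(N)$. By Hoeffding's inequality, $dP/d\pi\le e^{N(B+2\varepsilon)/T}$ outside an event of exponentially small $P$-probability.

The mean of $h$ rises from $o(1)$ to $1-o(1)$ along the sequence. If $P$ and $P'$ differ only at site $i$, then $|P(h)-P'(h)|\le P(|D_ih|)+P'(|D_ih|)$. Summing and using the Cauchy–Schwarz inequality,

$$
1-o(1)\le O(N)\big[e^{N(B+2\varepsilon)/T+o(N)}\,\nu\big]^{1/2}.
$$

Thus $\nu\ge e^{-NB/T-o(N)}$.

Now take $b\le B$ close to $B$, and let $X$ be the set of states at distance at least $\delta'$ from $\{F\le b\}$. Then $\inf_XF>b$, and jumps into $X$ have frequency at most $\exp[-N\inf_XF/T+o(N)]$. Each move changes $y$ by $O(1/N)$. As $N\to\infty$ and $\delta'\to0$, any sequence of transition paths avoiding $X$ therefore has a subsequence converging to an optimal path within $\{F\le b\}$.

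For $b<B$ this contradicts Lemma 1, so all transition paths enter $X$ when $\delta'$ is small and $N$ large. This gives the upper bound on $\nu$. For $b=B$ the paths entering $X$ are an exponentially small fraction of the total, which proves the second claim. ∎

In this limit, then, the lowest barrier is selected whatever the mobilities, as ST proposed.

We also need a way of showing that order cannot lower the barrier. Call states with $\tau=0$ *reduced*. Let $B_0$ and $V_0$ be the barrier and valley of the reduced model, whose free energy is $F_0$.

**Lemma 2.** *Let $\Pi$ map states continuously to reduced states, fixing the parent. Suppose that*

$$
F(y)\ge F_0(\Pi y)+c\|\tau\|^2\tag{8}
$$

*whenever $\Pi y$ lies in some neighborhood of $\bar V_0$ and $\|\tau\|\le\tau_0$, where $c\tau_0^2>B_0$. Then $B=B_0$, and every optimal path contains a state $y$ with $\tau=0$ whose image is a nucleus of the reduced model. If $y=\Pi y$, then $y$ is a nucleus of the full model.*

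*Proof.* Let $W$ be the compact set on which $\Pi y\in\bar V_0$, $\|\tau\|\le\tau_0$ and $F\le B_0$. By Eq. (8) and Lemma 1(iii), $\|\tau\|<\tau_0$ on $W$ and $F\ge0$ near $W$. A path from the parent with $\sup F<B_0$ cannot leave $W$, because Eq. (8) keeps its image in $V_0$. Since $B\le B_0$ trivially, we have $B=B_0$ and $\bar V_0\subset\bar V\subset W$.

An optimal path must leave $W$, so it contains a point $y\in W$ that is a limit of its points $y'\notin W$. Close to $y$ these satisfy $\Pi y'\notin\bar V_0$ and $F_0(\Pi y')\le B_0$. Hence $\Pi y$ is a reduced nucleus, $F_0(\Pi y)=B_0$, and Eq. (8) forces $\tau=0$. If $y=\Pi y$, then $y\in\bar V$ while $y'\notin\bar V$. ∎

## IV. Pathways of nucleation of the solid phase

We call a nucleus *amorphous* if $\tau=0$. We call nucleation *two-step* if every optimal path contains an amorphous nucleus, so that any order in the final phase is acquired after that nucleus forms. We begin with an obstruction that applies to nuclei of every size, shape and amplitude.

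**Theorem 2.** *For any $d$, $L$ and $k$, an amorphous nucleus can exist only if $\rho_u$ exists and $a\rho_u\le T$.*

*Proof.* An amorphous nucleus is stationary, so

$$
(k\rho)_x=\Phi(\rho_x),\qquad\Phi(r)\equiv r+\frac{f'(r)}{J}=\frac1J\Big[T\ln\frac r{1-r}-\mu\Big].\tag{9}
$$

At its sparsest cell $f'\ge0$, so $\rho\ge\rho_v$ everywhere. At its densest cell $f'\le0$. The nucleus is not the parent, so $\rho_u$ exists and $\max\rho\ge\rho_u$.

The function $r\Phi(r)$ is convex, because $r\ln r$ and $-r\ln(1-r)$ are. Put $b=\rho_u\Phi'(\rho_u)\le\rho_u$. Since $\Phi(\rho_u)=\rho_u$, the tangent inequality at $\rho_u$ reads

$$
r\,[\Phi(r)-b]\ge\rho_u\,(r-b).\tag{10}
$$

Let $\psi=(\rho-b)_+$, where $+$ denotes the positive part. Then $k\psi\ge0$ and $k\psi\ge\Phi(\rho)-b$, so Eq. (10) gives

$$
\rho_x(k\psi)_x\ge\rho_u\psi_x\quad\text{for all }x.\tag{11}
$$

The function $\psi$ vanishes identically only if $b=\rho_u=\max\rho$. In that case Eq. (9) forces $\rho\equiv\rho_u$, and Eq. (11) holds with $\psi\equiv1$.

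Now perturb the nucleus by $\tau_x=\psi_xv$, with $v$ a unit vector in the eigenspace belonging to $a$. By Eqs. (5) and (11), the second derivative of $F$ is

$$
T\sum_x\frac{\psi_x^2}{\rho_x}-a\langle\psi,k\psi\rangle\le(T-a\rho_u)\sum_x\frac{\psi_x^2}{\rho_x}.
$$

Suppose $a\rho_u>T$. If $a$ is degenerate, the Hessian is negative definite on a plane. If not, every symmetry sends the corresponding harmonic to $\pm$ itself, and the minus sign must occur because an invariant function is constant. Both cases contradict Lemma 1(ii). ∎

At the chemical potential used in Ref. [6], $\mu=-J/2$, we have $\rho_u=1/2$, and Theorem 2 becomes $T_\tau\le T<T_\rho$. The window found there is thus one case of an exact necessary condition. Allowing $\mu$ to vary gives our main result.

**Theorem 3.** *If $T\ge T_*$, no nucleus is amorphous, for any $\mu$, $L$ or $d$. If $T<T_*$ and $d\le5$, there is a $\Delta>0$, independent of $L$, such that nucleation is two-step for $\mu_s-\Delta<\mu<\mu_s$.*

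*Proof.* If $T\ge T_*$ and $\rho_u$ exists, Eq. (7) gives $a\rho_u>a\rho_s\ge T$. The first claim follows from Theorem 2.

For the second, fix $\eta>0$ with $\rho_s+2\eta<\min(1/2,T/a)$. On $(0,\rho_s+2\eta]$ we have $f'''\le-M$ for some $M>0$. All constants below are independent of $L$, and of $\mu$ near $\mu_s$.

We first show that $B_0$ is small. Let $\epsilon=f''(\rho_v)$, which tends to zero as $\mu\uparrow\mu_s$, and let $R=\epsilon^{-1/2}$. Set $\zeta_x=(1-|x|/R)_+$ if $L>2R$, and $\zeta\equiv1$ otherwise. With $\Omega=\sum_x\zeta_x\le C\epsilon^{-d/2}$ we have $\langle\zeta,(1-k)\zeta\rangle\le C\epsilon\Omega$. For $0\le t\le\eta$, therefore,

$$
F_0(\rho_v+t\zeta)\le\Omega\,(C\epsilon t^2-ct^3),\qquad\text{so that}\qquad B_0\le C\epsilon^{3-d/2}\to0.\tag{12}
$$

This is the known spinodal scaling [15].

We next show that the entire valley is dilute. Suppose that $\rho\in V_0$ has $\max\rho=\rho_s+\eta$. Put $u=(\rho-\rho_s)_+$ and $\varphi(t)=F_0(\rho-u+tu)$ for $0\le t\le2$. Then $\varphi'''\le-M\eta^3$, and

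$$
\varphi'(0)=f'(\rho_s)\sum_xu_x+J\langle u,(1-k)(\rho-u)\rangle\ge0 .
$$

The sign follows because $f'(\rho_s)>0$ and because $\rho-u$ takes its maximum wherever $u>0$. The function $\varphi'(t)+\frac12M\eta^3t(t-1)$ is therefore concave, and nonnegative at $t=0$.

If $\varphi'(1)\ge0$, this function is nonnegative on $[0,1]$, and $\varphi$ falls monotonically by at least $M\eta^3/12$ as $t$ goes from 1 to 0. If $\varphi'(1)<0$, it is negative on $[1,2]$, and $\varphi$ falls monotonically by at least $5M\eta^3/12$ as $t$ goes from 1 to 2. Neither is possible once $B_0<M\eta^3/12$. Because $V_0$ is connected, all its profiles then satisfy $\max\rho<\rho_s+\eta$.

Finally, there are $c,\tau_0>0$ such that

$$
Tr\,s(\tau_x/r)\ge(a/2+c)|\tau_x|^2\quad\text{for }r\le\rho_s+2\eta,\ |\tau_x|\le\tau_0 .
$$

For small $r$ this follows from the inequality in Eq. (5). For the remaining $r$ it follows from the expansion there, since $T/r>a$. As $\|k\|\le1$, Eq. (8) holds with $\Pi(\rho,\tau)=(\rho,0)$. By Eq. (12), Lemma 2 applies for $\mu$ close to $\mu_s$. ∎

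Whether the stable phase is solid is a separate, bulk question. In the window of Theorem 3 it certainly is when $T\le a/2$, because the liquid is then unstable to ordering.

For the interaction of Ref. [6], with $K=J/4$ and $\kappa=Q/4$, we find $T_*=K$ for $\kappa\le K$, and $T_*=\kappa(2-\kappa/K)$ for $K<\kappa<2K$. Nucleation from the vapor can therefore be two-step, for all mobilities, below both $T_\rho$ and $T_\tau$, where the bulk analysis of a half-filled fluid finds no preference. It can be two-step even if $T_\tau>T_\rho$. It is impossible at every temperature precisely when $Q\ge2J$.

More generally, $T_*$ depends on the anisotropy only through $a$, whether bulk ordering is continuous or not. If the bracket in Eq. (2) is positive for all orientations, the Perron–Frobenius theorem gives $a<J$, and so $T_*>0$.

The proof above uses states near the spinodal, but two-step nucleation is not confined to them. Multiply all the $a_\alpha$ by a factor $g$, normalized so that $g=1$ is the freezing point. This is the largest $g$ for which the liquid $(\rho_l,0)$ minimizes the bulk free energy

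$$
f_{\rm b}(r,\tau)=f(r)+Tr\,s(\tau/r)-\frac g2\sum_\alpha a_\alpha\tau_\alpha^2 .
$$

**Theorem 4.** *For any $d$, any $T<J/4$ and any $-J/2<\mu<\mu_s$, there is a $c_0>0$, independent of $L$, such that for $1<g\le1+c_0$ the solid is stable and nucleation is two-step.*

*Proof.* Write $\wedge$ and $\vee$ for the cellwise minimum and maximum. At $g=1$ we have $f_{\rm b}\ge f(\rho_l)$. Evaluated at $r=\rho_l$, this gives $Ts(m)\ge\frac12\rho_l\sum_\alpha a_\alpha m_\alpha^2$. We use the first inequality in cells with $\rho_x\ge\rho_l$, and the second elsewhere. Truncating $\rho$ cannot increase its interfacial cost, so at $g=1$

$$
F(y)\ge F_0(\rho\wedge\rho_l)+\frac12\sum_\alpha a_\alpha\big\langle\tau_\alpha,\,[\,1-k+(\rho_l-\rho)_+]\,\tau_\alpha\big\rangle.\tag{13}
$$

We will show that the operator in square brackets has a gap whenever $\rho\wedge\rho_l$ is near $\bar V_0$. Because $k\ge0$,

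$$
F_0(\rho\vee\chi)+F_0(\rho\wedge\chi)\le F_0(\rho)+F_0(\chi).\tag{14}
$$

Profiles lying below $\rho_v$ have $F_0\ge0$, so Eq. (14) gives $F_0(\chi\vee\rho_v)\le F_0(\chi)$. In particular, $\rho\in V_0$ implies $\rho\vee\rho_v\in V_0$.

We claim that every profile lying below a profile in $V_0$ has $F_0\ge0$. The argument is an exchange of the kind used for submodular functions in graph searching [25]. Let $\gamma(t)$ be a path from the parent with $\sup F_0<B_0$. Among profiles lying below some point of $\gamma$, let $\chi\le\gamma(t_0)$ minimize $F_0$. Then $F_0(\gamma(t)\wedge\chi)\ge F_0(\chi)$, so Eq. (14) gives $F_0(\gamma(t)\vee\chi)\le F_0(\gamma(t))$. As $t$ decreases from $t_0$ to 0, the path $\gamma(t)\vee\chi$ leads from $\gamma(t_0)$ to $\rho_v\vee\chi$ within $V_0$. Hence $0\le F_0(\rho_v\vee\chi)\le F_0(\chi)$, as claimed.

Choose a small $\delta>0$ with $f(\rho_l-2\delta)<f(\rho_v)$. Choose $\ell$ so large that a cube of side $\ell$ and density $\rho_l-2\delta$, surrounded by vapor, has $F_0<0$. If $L\le\ell$, take the cube to be the whole lattice. By the claim, no profile in $V_0$ is that dense throughout such a cube.

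For profiles near $\bar V_0$, every cell is therefore within $d\ell$ nearest-neighbor steps of a cell with $\rho_x\le\rho_l-\delta$. Applying the Cauchy–Schwarz inequality along these steps gives

$$
1-k+(\rho_l-\rho)_+\ge2c_0,
$$

with $c_0$ independent of $L$.

Raising $g$ to at most $1+c_0$ lowers $F$ by at most $\frac12c_0\sum_\alpha a_\alpha\|\tau_\alpha\|^2$. Equation (8) thus holds for every $\tau_0$, with $\Pi y=(\rho\wedge\rho_l,0)$, and the parent remains locally stable.

It remains to check that the state supplied by Lemma 2 equals its image. If that image reached $\rho_l$ in one cell, Eq. (9) would make it the uniform liquid, which has $F_0<0$ and is not a nucleus. The truncation therefore has no effect, and $y=\Pi y$. ∎

Theorems 2 and 4 establish, for large $N$, both ends of the trend observed in Ref. [7]. An amorphous nucleus is selected for a finite distance beyond the freezing line, and none exists once the anisotropic eigenvalue exceeds $T/\rho_u$.

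## V. Intermediate solid phases

Reference [6] also considered the interaction $Q\cos\theta_{ij}+Q_2\cos2\theta_{ij}$, and exhibited a bulk trajectory that reaches a ferromagnetic solid through a nematic one. In our notation $Y=\sqrt2(\cos\theta,\sin\theta,\cos2\theta,\sin2\theta)$, with doubly degenerate eigenvalues $a_1=Q/2$ and $a_2=Q_2/2$. We now reserve $\tau$ for the first two components of the order parameter, and write $\omega$ for the last two. A nucleus is *nematic* if $\tau=0$ and $\omega\ne0$. Lemma 2 holds as before, with the reduced model being that with $Q=0$. Below, $F_0$ and $s$ refer to this reduced model.

**Theorem 5.** *(i) If $Q\ge Q_2$, no nucleus is nematic. (ii) If $Q<Q_2$, $T_*<T\le Q_2/4$ and $d\le3$, there is an interval of $\mu$, independent of $L$, on which every optimal path contains a nematic nucleus.*

*Proof of (i).* A nematic nucleus satisfies $a_2(k\omega)_x=T\nabla s(\omega_x/\rho_x)$. The Bessel function inequality ${\rm I}_1(z)/{\rm I}_0(z)<z/2$, for $z>0$, gives $m\cdot\nabla s(m)>|m|^2$ for $m\neq0$. Hence

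$$
a_2\langle\omega,k\omega\rangle>T\sum_x|\omega_x|^2/\rho_x .\tag{15}
$$

Let $m_x=\omega_x/(\sqrt2\rho_x)$, so that $|m_x|<1$, and define in each cell

$$
G=\begin{pmatrix}1+m_1&m_2\\ m_2&1-m_1\end{pmatrix}.
$$

The covariance of $\sqrt2\,n(\cos\theta,\sin\theta)$ is $\rho_xG_x$. Its covariances with the remaining variables vanish by symmetry, so the entropic Hessian in $\tau_x$ is $T(\rho_xG_x)^{-1}$.

Perturb by $\tau_x=|\omega_x|G_xv$, and average over unit vectors $v$. The entropic term averages to $T\sum_x|\omega_x|^2/\rho_x$, while $\tau_x\cdot\tau_{x'}$ averages to

$$
|\omega_x||\omega_{x'}|(1+m_x\cdot m_{x'})\ge\omega_x\cdot\omega_{x'} .
$$

If $a_1\ge a_2$, Eq. (15) makes the averaged second derivative of $F$ negative. Some $v$ therefore gives an unstable direction. Rotation by $\pi$ reverses that direction and fixes the nucleus, contradicting Lemma 1(ii).

*Proof of (ii).* Let $\rho_c=T/a_2\le1/2$. The condition $T>T_*$ gives $f''(\rho_c)>0$, and hence $f''>0$ on $(0,\rho_c]$. We can therefore raise $\mu$ so that $\epsilon\equiv T/\rho_v-a_2\downarrow0$.

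Put $u=\rho-\rho_v$ and $q_x=|\omega_x|^2$. Using $s(m)=|m|^2/2+|m|^4/16+\cdots$, we have $F_0=F_1+F_2+F_3$, where

$$
F_1=\frac\epsilon2\|\omega\|^2+\frac{a_2}2\langle\omega,(1-k)\omega\rangle,
$$

$$
F_2=\frac J2\langle u,(1-k)u\rangle+\frac{f''}2\|u\|^2-\frac{T\langle u,q\rangle}{2\rho_v^2}+\frac{T\|q\|^2}{16\rho_v^3}.
$$

Here $f''=f''(\rho_v)$, and $F_3$ is a sum of local analytic terms of at least third order in $(u_x,q_x)$. With $\lambda=T/(2\rho_v^2f'')$,

$$
F_2\big|_{u=\lambda q}=\frac{J\lambda^2}2\langle q,(1-k)q\rangle-\Gamma\|q\|^2,\qquad\Gamma=\frac T{16\rho_v^3}\Big(\frac{2T}{\rho_vf''}-1\Big).\tag{16}
$$

Since $\rho_v\le1/2$, we have $\rho_vf''\le2T-J\rho_v$, so $\Gamma$ is bounded below by a positive constant.

Take $\zeta$ as in Eq. (12), with the present $\epsilon$. On the path $q=t\zeta^2$, $u=\lambda q$, with the direction of $\omega$ fixed, we have $F_0\le\Omega(C\epsilon t-ct^2)$ for small $t$ and $\epsilon$. Hence $B_0\le C\epsilon^{2-d/2}\to0$.

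Fix a small $\eta$, take $\epsilon$ so small that $B_0\le\eta^4$, and suppose that a state in $V_0$ has $\|u\|^2+\|q\|^2=\eta^2$. Steepest descent in $u$ cannot gain $B_0$, and second derivatives are bounded, so $\|\partial_uF_0\|\le C\eta^2$. As $\|\partial_uF_3\|\le C\eta^2$, the same bound holds for $\partial_uF_2$. Moreover, $F_0<B_0$ implies $F_1\le C\eta^2$, and so

$$
\langle q,(1-k)q\rangle\le4\eta\,\langle\omega,(1-k)\omega\rangle\le C\eta^3 .
$$

Strong convexity of $F_2$ in $u$, together with Eq. (16), now gives

$$
F_2\le-\Gamma\|q\|^2-\tfrac12f''\|u-\lambda q\|^2+C\eta^3\le-c\eta^2 .
$$

Along the path $(tu,\sqrt t\,\omega)$, with $0\le t\le2$, the second derivative of $F_0$ is $2F_2+O(\eta^3)\le-c\eta^2$. One of the two directions from $t=1$ is then downhill by at least $c\eta^2/2>B_0$, which is impossible. Thus $\|u\|^2+\|q\|^2<\eta^2$ throughout $V_0$.

Near such states $F$ is even in $\tau$, and its entropic Hessian in $\tau_x$ is close to $T/\rho_c=a_2>a_1$. For small $\eta$ and $\tau_0$, Eq. (8) therefore holds with $\Pi$ setting $\tau=0$, and Lemma 2 applies as $\epsilon\to0$. The resulting nucleus is not amorphous. By the proof of Theorem 2 that would require $\max\rho\ge\rho_u$, whereas $f''>0$ up to $\rho_c+\eta$. ∎

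For $T_*<T\le Q_2/4$ and $d\le3$, a nematic nucleus thus occurs at some supersaturation if and only if $Q_2>Q$. The couplings and temperature used in Ref. [6] ($J=2$, $Q=2.4$, $Q_2=4$, $T=0.9$) satisfy these conditions, although $T$ is well above the liquid-vapor critical temperature.

## VI. Conclusions

For particles with the interaction (2), the possibility of an amorphous critical nucleus is decided by $T$, $J$ and $a$ alone. Above $T_*$, a convexity inequality excludes such a nucleus at every supersaturation. Below $T_*$, there is a range of supersaturation in which almost all nucleation events pass through one.

These results have definite limits. They are exact as $N\to\infty$ at fixed $L$, with parameter windows uniform in $L$. At $N=1$, barriers can differ by only a few $T$, and mobilities can then change the outcome [7]. We have bounded, but not located, the supersaturation at which the mechanism changes, and we have not treated growth after nucleation. We have also assumed that the isotropic and anisotropic attractions share one spatial profile, and that orientations do not couple to bond directions. Within these limits, Eq. (1) determines from the pair interaction alone whether two-step nucleation can occur.
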